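\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\K{{\mathbb K}}
\def\F{{\mathbb F}}
\def\LL{{\mathbb L}}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Automaton algebras and vanishing words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Iyudu and Shkarin that two explicit
algebras, one quadratic and one cubic, are automaton but have no finite
Gr\"obner basis, whatever generators, ordering and extension of the ground
field are used. Instead of comparing growth in different characteristics, we
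exhibit for each odd prime $p$ a single word which vanishes in characteristic
zero and does not vanish in characteristic $p$.
\end{abstract}

{\small
\noindent{\bf MSC:} \ \ 16S15, 16S37, 16Z10

\noindent{\bf Keywords:} \ \ Automaton algebras, Gr\"obner basis, Reduction
modulo a prime, Quantum plane\par}

\section{Introduction}

This paper concerns algebras whose normal words can be recognized by a finite
automaton. Ufnarovski \cite{ufn2,ufn1} introduced them as a generalization of
algebras with a finite Gr\"obner basis, and asked whether the generalization is
a proper one when the generators and the ordering may be changed. Iyudu and
Shkarin \cite{IS} showed by two examples that it is. Our aim is a simpler proof
of their theorem.

The argument in \cite{IS}, the only earlier one we know, rests on growth. It
shows that a finite Gr\"obner basis prevents the Gelfand--Kirillov dimension
from increasing modulo $p$, for almost all primes $p$. It then determines the
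Gr\"obner bases and the Hilbert series of both examples, in characteristic zero
and in characteristic $p\geq 5$, and finds that polynomial growth turns into
exponential growth.

We keep the idea of Iyudu and Shkarin to reduce modulo a prime, but ask much
less of the reduction: only that one word which was zero becomes non-zero. For
the quadratic algebra, a linear substitution makes all three relations binomial.
The word then vanishes in characteristic zero by a one-line identity, and an
explicit representation shows that it survives modulo $p$. There are no overlaps
to resolve for this algebra, in any characteristic. For the cubic algebra one
identity does all the work. Hilbert series and growth play no part, and one
maximal ideal takes the place of the statement about almost all primes.

Related phenomena have been observed since \cite{IS}. Piontkovski \cite{pio}
constructed quadratic algebras whose Hilbert functions detect the zeros of a
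linear recurrence. Hofstadler and Levandovskyy \cite{HL} gave an ideal in a free
algebra whose leading monomials, for fixed generators, change modulo every prime.

We now fix the terminology. Algebras and rings are associative and unital. For a
finite set $X$, we write $\langle X\rangle$ for the monoid of words in $X$. By an
\textbf{\textit{ordering}} we mean a well-ordering of $\langle X\rangle$ preserved
by left and right multiplication. Given an ordering and an algebra
$\K\langle X\rangle/I$ over a field $\K$, a word is \textbf{\textit{normal}} if it
is not the leading monomial $\overline f$ of any non-zero $f\in I$. The normal
words are a basis of the algebra. A set $G\subset I\setminus\{0\}$ is a
\textbf{\textit{Gr\"obner basis}} if every such $\overline f$ has a subword
$\overline g$ with $g\in G$.

A monic polynomial $g$ defines the rewriting rule $\overline g\to\overline g-g$.
The diamond lemma \cite[Theorem~1.2]{ber} says that a set of monic polynomials is
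a Gr\"obner basis of the ideal it generates, provided all its ambiguities resolve.
This means that whenever two leading monomials overlap, or one contains the
other, the two ways of rewriting the resulting word can be continued to a common
value.

The \textbf{\textit{regular languages}} are the sets of words recognized by finite
automata. They include the finite sets and are closed under union, product,
complement and the operation $L\mapsto L^*=\bigcup_{n\geq0}L^n$.

\begin{definition}[\cite{ufn2,IS}]
A finitely presented $\K$-algebra $E$ is \textbf{\textit{automaton}} if its normal
words form a regular language for some finite generating set and some ordering.
It is an \textbf{\textit{IGB-algebra}} if, for every field $\F\supseteq\K$, every
finite generating set of the $\F$-algebra $\F\otimes_\K E$ and every ordering, the
corresponding ideal of relations has no finite Gr\"obner basis.
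\end{definition}

\begin{theorem}[{Iyudu and Shkarin \cite[Theorem~1.4]{IS}}]\label{main}
Over any field $\K$ of characteristic zero,
$$
A=\K\langle x,y,z\rangle/(xy,\ yz,\ x^2-xz-2z^2)
$$
and
$$
B=\K\langle x,y\rangle/(y^3,\ x^2y-yx^2-yxy)
$$
are automaton IGB-algebras.
\end{theorem}

Section~2 contains the criterion in terms of words. In Section~3 we find the
required words in $A$ and $B$ and prove Theorem~\ref{main}. Section~4 has two
remarks on the scope of the method. The example of intermediate growth in
\cite{IS} is a separate result, which we do not discuss.

\section{An IGB-criterion in terms of words}

We need one textbook fact \cite[Chapter~7, Exercise~6]{AM}:
\begin{equation}\label{finite}
\text{a field which is finitely generated as a ring is finite.}
\end{equation}
Indeed, by the weak Nullstellensatz \cite[Proposition~7.9]{AM}, such a field has
finite degree over its prime field. If the prime field were $\Q$, the generators
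would be integral over some $\Z[1/N]$. Then $\Q$ would be integral over $\Z[1/N]$
too, which is false.

The ring $R$ in the next proof is chosen as in the proof of
\cite[Theorem~2.4]{IS}. The principle behind it is familiar from Gr\"obner basis
proofs of generic freeness in commutative algebra; see, for instance, \cite{CS}.

\begin{lemma}\label{crit}
Let $X$ and $F\subset\Z\langle X\rangle$ be finite sets. For a field $\LL$, put
$E(\LL)=\LL\langle X\rangle/(F)$. Let $\K$ be a field of characteristic zero.
Suppose that for every finite field $\LL$ of odd characteristic, some word in $X$
is zero in $E(\K)$ and non-zero in $E(\LL)$. Then $E(\K)$ is an IGB-algebra.
\end{lemma}

\begin{proof}
Suppose that $\F\supseteq\K$ and that $E(\F)=\F\otimes_\K E(\K)$ has a finite
Gr\"obner basis $G$ in a finite set of generators $Y$. We may take the members of
$G$ to be monic. Expressing each set of generators through the other gives
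homomorphisms $\phi:\F\langle X\rangle\to\F\langle Y\rangle$ and
$\psi:\F\langle Y\rangle\to\F\langle X\rangle$ which induce the identity on
$E(\F)$. The finitely many polynomials
\begin{equation}\label{list}
x-\psi\phi(x)\quad(x\in X),\qquad \psi(g)\quad(g\in G)
\end{equation}
vanish in $E(\F)$. Write each of them as a sum $\sum a_if_ib_i$ with $f_i\in F$
and $a_i,b_i\in\F\langle X\rangle$. Let $R\subset\F$ be the ring generated by
$\frac12$ and the coefficients of all $a_i$, $b_i$, $g$, $\phi(x)$ and $\psi(y)$,
where $g\in G$, $x\in X$, $y\in Y$. Then $\phi$ and $\psi$ are defined over $R$,
and the polynomials (\ref{list}) belong to the ideal $J$ of $R\langle X\rangle$
generated by $F$. Let $\LL$ be the quotient of $R$ by any maximal ideal. By
(\ref{finite}) it is a finite field, and its characteristic is odd since
$\frac12\in R$.

Now let $w\in\langle X\rangle$ be any word which is zero in $E(\K)$. Then
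$\phi(w)$ vanishes in $E(\F)$, so the rules $\overline g\to\overline g-g$ rewrite
it to zero. Rewriting involves no division of coefficients. Hence $\phi(w)$ lies
in the ideal of $R\langle Y\rangle$ generated by $G$. Since $J$ contains
(\ref{list}), we get
$$
w\equiv\psi\phi(w)\equiv0\pmod J.
$$
Thus every such $w$ is zero in $E(\LL)$, contrary to the hypothesis.
\end{proof}

\section{The two algebras}

We begin by changing generators in $A$. Put $u=x+z$ and $v=x-2z$. This
substitution is invertible over $\K$, and
$$
vu+2uv=3(x^2-xz-2z^2),\qquad vy+2uy=3xy,\qquad yu-yv=3yz.
$$
Hence $A\cong A'(\K)$, where $A'(\LL)$ denotes the $\LL$-algebra with generators
$u,v,y$ and relations
\begin{equation}\label{rel}
vu=q\,uv,\qquad vy=q\,uy,\qquad yv=yu,\qquad\text{with $q=-2$.}
\end{equation}
It is this presentation that we reduce modulo primes. Its first relation defines
a quantum plane, and we use the classical representation of that plane by shift
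and diagonal operators.

\begin{lemma}\label{quad}
Let $\LL$ be a field of characteristic other than $2$.
\begin{itemize}
\item[\rm(a)] For $n\geq1$, the word $yu^ny$ is zero in $A'(\LL)$ if and only if
$q^n\neq1$ in $\LL$.
\item[\rm(b)] If $\LL$ has characteristic zero, then $A'(\LL)$ is automaton.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (\ref{rel}),
\begin{equation}\label{kill}
yu^ny=yvu^{n-1}y=q^{n-1}yu^{n-1}vy=q^nyu^ny.
\end{equation}
So $yu^ny=0$ if $q^n\neq1$. For the converse, take the $\LL$-vector space $V$ with
basis $e_\lambda$, $\lambda\in\LL\setminus\{0\}$, and define operators on it by
$$
ue_\lambda=e_{q\lambda},\qquad de_\lambda=\lambda e_\lambda,\qquad
ye_1=e_1,\qquad ye_\lambda=0\quad(\lambda\neq1).
$$
Then $du=q\,ud$ and $dy=yd=y$. Setting $v=du=q\,ud$, we get
$$
vu=q\,udu=q\,uv,\qquad vy=q\,udy=q\,uy,\qquad yv=ydu=yu.
$$
Thus $V$ is an $A'(\LL)$-module. If $q^n=1$, then $yu^ny$ fixes $e_1$, so
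$yu^ny\neq0$.

(b) Use the degree-lexicographical ordering with $v>u>y$. The words $vu$ and $vy$
are not normal. Neither is $yu^nv$ for $n\geq0$, since
$q^nyu^nv=yvu^n=yu^{n+1}$, nor is $yu^ny$ for $n\geq1$, by (a). In a word avoiding
all these, the letters $v$ stand at the end, $y$ and $v$ do not both occur, and
the letters $y$ are consecutive. So all normal words lie in the regular language
$$
N=\{u^iv^k:i,k\geq0\}\cup\{u^iy^ju^k:i,k\geq0,\ j\geq1\}.
$$
As the normal words span the algebra, they make up all of $N$ provided $N$ is
linearly independent. The relations are homogeneous in $y$, so we may check this
for each $y$-degree $j$ separately. For $j=0$, the words $u^iv^k$ are the standard
basis of the quantum plane $A'(\LL)/(y)=\LL\langle u,v\rangle/(vu-q\,uv)$. For
$j\geq1$, the word $u^iy^ju^k$ acts on $V$ as the matrix unit taking $e_{q^{-k}}$
to $e_{q^i}$. Since $q$ has infinite order, distinct pairs $(i,k)$ give distinct
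matrix units, and these are linearly independent.
\end{proof}

For the second algebra, put
$$
B(\LL)=\LL\langle x,y\rangle/(y^3,\ x^2y-yx^2-yxy),\qquad
w_n=y^2(xy)^ny\quad(n\geq0).
$$
The Gr\"obner basis in the next proof was found in \cite[Example~3.2]{IS}. We
derive it from one identity, valid for all $n$ and in all characteristics.

\begin{lemma}\label{cub}
If $\LL$ has characteristic zero, then all $w_n$ are zero in $B(\LL)$, and
$B(\LL)$ is automaton. If $\LL$ has characteristic $p>0$, then $w_p\neq0$ in
$B(\LL)$.
\end{lemma}

\begin{proof}
Write $p=\infty$ in characteristic zero. In the word $x^2w_n$, move $x^2$ to the
right by the rule $x^2y\to yx^2+yxy$. It passes a letter $x$ for free. Passing a
letter $y$ leaves behind a copy of $w_n$ with that $y$ replaced by $yxy$. This
copy is $yxw_n$ for the first $y$, it is $w_nxy$ for the last $y$, and it is
$w_{n+1}$ for each of the other $n+1$. Therefore
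\begin{equation}\label{push}
x^2w_n\ \longrightarrow\ w_nx^2+yxw_n+w_nxy+(n+1)w_{n+1}.
\end{equation}
Since $w_0=y^3$, induction gives $w_n=0$ in $B(\LL)$ for all $n<p$. So the ideal of
relations is generated by
$$
G=\{x^2y-yx^2-yxy\}\cup\{w_n:0\leq n<p\}.
$$

Use the degree-lexicographical ordering with $x>y$. Ambiguities between monomial
relations always resolve. The word $x^2y$ does not overlap itself, while $w_n$
begins and ends with $y$ and does not contain $x^2$. So the only other ambiguities
are the words $x^2w_n$ with $n<p$. Such a word rewrites to $0$ in one way and, by
(\ref{push}), to $(n+1)w_{n+1}$ in the other. The latter rewrites to $0$ if
$n+1<p$ and equals $0$ if $n+1=p$. By the diamond lemma, $G$ is a Gr\"obner basis.

If $p=\infty$, the normal words are those with no subword in the regular language
$\{x^2y\}\cup y^2(xy)^*y$, so they form a regular language. Let $p$ be finite. The
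word $w_p$ does not contain $x^2$, and it contains $y^2$ only at its two ends.
Every $w_n$ begins and ends with $y^2$, so no shorter $w_n$ is a subword of $w_p$.
Hence $w_p$ is normal, and in particular non-zero.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Lemmas~\ref{quad} and~\ref{cub}, the algebras $A\cong A'(\K)$ and $B=B(\K)$ are
automaton. Let $\LL$ be a finite field of odd characteristic $p$. We have
$q^{p-1}\neq1$ in $\K$, while $q^{p-1}=1$ in $\LL$ by Fermat's little theorem. By
Lemma~\ref{quad}, the word $yu^{p-1}y$ is zero in $A'(\K)$ and non-zero in
$A'(\LL)$. By Lemma~\ref{cub}, the word $w_p$ is zero in $B(\K)$ and non-zero in
$B(\LL)$. Lemma~\ref{crit} now shows that $A$ and $B$ are IGB-algebras. \qed

\section{Concluding remarks}

\begin{remark}
Any integer $q$ with $|q|\geq2$ can be used in (\ref{rel}). One only has to put
$\frac1q$ instead of $\frac12$ into the ring $R$ of Lemma~\ref{crit}, and to work
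with the primes not dividing $q$. So in characteristic zero each such $q$ gives an
automaton IGB-algebra with three generators and three quadratic binomial
relations.
\end{remark}

\begin{remark}
Lemma~\ref{crit} also applies when the Gelfand--Kirillov dimension does not change
modulo any prime. To see this, split $y$ into a left end marker $a$ and a right
end marker $b$, like those used in \cite{pio}. That is, take generators $u,v,a,b$
and, with $q=-2$, the relations
$$
vu=q\,uv,\quad vb=q\,ub,\quad av=au,\quad ta=bt=0\quad(t\in\{u,v,a,b\}).
$$
This algebra maps onto the quantum plane and is spanned by the words
$a^\varepsilon u^iv^kb^\delta$ with $\varepsilon,\delta\in\{0,1\}$. So its
Gelfand--Kirillov dimension is $2$ over every field. As in (\ref{kill}), the word
$au^{p-1}b$ is zero in characteristic zero. In odd characteristic $p$, add two
basis vectors $e'$ and $e''$ to $V$, put $be'=e_1$ and $ae_1=e''$, and let all
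other new values of the generators on basis vectors be zero. The relations hold,
and $au^{p-1}b$ takes $e'$ to $e''$. Hence in characteristic zero this is an
IGB-algebra.
\end{remark}

\end{document}
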